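\documentclass[a4paper,10pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\it Proof\,}:\ }
\newcommand{\QED}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\pa}{\partial}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Global genericity of singularities of improper affine spheres\\
and surfaces of constant Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
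\maketitle

{\small
\noindent{\it Abstract}:
Ishikawa and Machida proved that a geometric solution to $\Hess=\pm1$ or $K=\pm1$
can be approximated, near each point, by solutions whose fronts and dual fronts have
only cuspidal edges and swallowtails. We prove that such solutions are dense among
the solutions defined on a whole surface $N$. This holds on every $N$ for
$\Hess=\pm1$ and on every non-compact $N$ for $K=1$. For $K=-1$ it holds on every
non-compact $N$ among the solutions without closed asymptotic curves.
A rigid Wente torus shows that the assertion is false for $K=1$ on the torus.
}

\section{Introduction.}

Let $c=\pm1$. We consider the equation $\Hess=c$, that is $z_{xx}z_{yy}-z_{xy}^2=c$,
for improper affine spheres, and the equation $K=c$ for surfaces of constant Gaussian
curvature in $\R^3$. By the theorems of J\"orgens, Liebmann and Hilbert, large solutions
usually develop singularities. This note asks whether all the singularities of a given
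solution can be made generic at once, by a small perturbation which solves the equation
on the same surface.

We use the contact formulation of \cite{IM}. For $\Hess=c$ we set $M=\R^5$ and
$$
\theta=dz-p\,dx-q\,dy,\qquad \omega=c\,dx\wedge dy-dp\wedge dq,
$$
$$
\pi_1=(x,y,z),\qquad \pi_2=(p,q,px+qy-z).
$$
For $K=c$ we set $M=\R^3\times S^2\ni(x,\nu)$ and
$$
\theta=\nu\cdot dx,\qquad
\omega\big((X,Y),(X',Y')\big)=c\det(\nu,X,X')-\det(\nu,Y,Y'),
$$
$$
\pi_1=x,\qquad \pi_2=(x\cdot\nu,\nu).
$$
Let $N$ be a connected surface without boundary. A {\it geometric solution}, or briefly
a {\it solution}, is a $C^\infty$ immersion $f:N\to M$ with $f^*\theta=0$ and
$f^*\omega=0$. Its front is $\pi_1\circ f$ and its dual front is $\pi_2\circ f$.
We call $f$ {\it generic at a point} if one of the following holds there:

(i) both fronts are immersions;

(ii) both fronts have a cuspidal edge;

(iii) $\pi_1\circ f$ has a swallowtail and $\pi_2\circ f$ has a cuspidal edge;

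(iv) $\pi_1\circ f$ has a cuspidal edge and $\pi_2\circ f$ has a swallowtail.

\noindent
Here the cuspidal edge and the swallowtail are the front singularities equivalent to
$(u,v^2,v^3)$ and $(u,4v^3+2uv,3v^4+uv^2)$. Theorem 1.1 of \cite{IM} states that every
solution can be approximated, {\it near each point of $N$}, by a generic one.

Let $\Sol(N)$ be the space of solutions on $N$, with the topology of $C^\infty$
convergence on compact sets. A solution to $K=-1$ carries two foliations, the
{\it characteristics}, which continue the asymptotic curves across the singular set.
Let $\Sol^0(N)\subset\Sol(N)$ consist of the solutions without closed characteristics.
If $N$ is simply connected, then $\Sol^0(N)=\Sol(N)$, because a foliation of the plane
has no closed leaf and the sphere has no foliation.

Our main result is the following:

\begin{Th}\label{main}
The solutions which are generic at every point of $N$ form a dense $G_\delta$ subset

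{\rm (1)} of $\Sol(N)$, for $\Hess=\pm1$ and every $N$;

{\rm (2)} of $\Sol(N)$, for $K=1$ and every non-compact $N$;

{\rm (3)} of $\Sol^0(N)$, for $K=-1$ and every non-compact $N$.

\noindent
In each case, the solutions which are generic on a given compact set form an open and
dense subset.
\end{Th}

The surface $N$ may have infinite genus and infinitely many ends. The proof of (2)
applies to every elliptic Monge-Amp\`ere system with a Lagrangian pair in the sense of
\S\ref{criterion}. This includes $\Hess=k$ and $K=k$ for any positive smooth function
$k$ on $M$.

The non-compactness in (2) cannot be omitted:

\begin{Th}\label{torus}
There is a solution $f$ to $K=1$ on the torus $T^2$ with the following properties.
The front $\pi_1\circ f$ collapses a closed curve to a point. Every solution in a
neighborhood of $f$ in $\Sol(T^2)$ differs from $f$ by a Euclidean motion and a
diffeomorphism of $T^2$. In particular, no solution near $f$ is generic at every point.
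\end{Th}

\begin{Rem}
{\rm
After \cite{IM}, the singularities of fronts with $K=\pm1$ were studied by Brander
\cite{B1}\cite{B2}. Brander and Tari \cite{BT1}\cite{BT2} determined their bifurcations
in generic one-parameter families. These classifications concern germs and jets of
solutions. For improper affine spheres with prescribed singular curves, see \cite{Mi}.
The closest global results that we know are those of \cite{KRSUY} on flat fronts in
$H^3$, which rest on a holomorphic representation formula. Case (1) is elementary for a
similar reason, and the substance of Theorem \ref{main} lies in (2) and (3). For these
equations a perturbation cannot be cut off inside the class of solutions, and it must
close up along every loop of $N$.

The front in Theorem \ref{torus} is parallel to a Wente torus
\cite{We}\cite{A}\cite{Wa}. Rossman \cite{R} observed that the Jacobi operator of such
a torus has nullity at least $6$. We prove that the nullity equals $6$ for infinitely
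many of them.
}
\end{Rem}

\begin{Rem}
{\rm
We do not know whether $\Sol^0(N)$ can be replaced by $\Sol(N)$ in (3) when $N$ is not
simply connected. We also leave open the case of closed surfaces for $K=-1$, and that of
closed surfaces of genus at least two for $K=1$.
}
\end{Rem}

The proof also gives an existence result:

\begin{Cor}\label{exist}
Every non-compact surface carries an everywhere generic solution to $K=-1$.
Every orientable non-compact surface carries an everywhere generic solution to $K=1$.
\end{Cor}

In \S\ref{criterion} we reduce density to two properties of the linearized equation.
We verify them for improper affine spheres and elliptic systems in \S\ref{affine}, and
for $K=-1$ in \S\ref{pseudo}. In \S\ref{global} we pass from compact sets to the whole
surface, and prove Theorem \ref{main} and Corollary \ref{exist}. Theorem \ref{torus} is
proved in \S\ref{wente}.

\section{A criterion for the density of generic solutions.}\label{criterion}

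Set $D=\ker\theta$ and $E_i=\ker d\pi_i\subset D$. For $K=c$, a vector of $D$ is a pair
$(X,Y)$ of vectors orthogonal to $\nu$, and we set
$\J(X,Y)=(\nu\times Y,\,c\,\nu\times X)$. For $\Hess=c$ we use the same formula, where
$X$ and $Y$ are the $(x,y)$- and $(p,q)$-components, and $\nu\times$ is replaced by the
rotation through $\pi/2$. In both cases
\begin{equation}\label{J}
D=E_1\oplus E_2,\quad \J^2=-c,\quad \J E_1=E_2,\quad
\omega|_D=\pm\,d\theta(\J\,\cdot\,,\,\cdot\,).
\end{equation}
By an {\it elliptic system} we mean a contact $5$-manifold $(M,\theta)$ with two
Legendrian fibrations and a $2$-form $\omega$ satisfying (\ref{J}) for some $\J$ with
$c=1$. The equations $\Hess=k>0$ and $K=k>0$ take this form when $\omega$ is divided
by $\sqrt k$.

By (\ref{J}), $\omega$ vanishes on a Lagrangian plane $L\subset D$ if and only if
$\J L=L$. So a solution $f$ induces an endomorphism $J$ of $TN$ with
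$df\circ J=\J\circ df$. For $c=1$ it is a complex structure. For $c=-1$ the eigenspaces
of $\J$ are symplectic planes, so $J$ has both eigenvalues $\pm1$. Its eigenlines are
tangent to the characteristics.

\begin{Lem}\label{rank}
The two fronts of a solution have the same singular points. At such a point both have
rank one, and their kernels are distinct lines interchanged by $J$.
\end{Lem}

\Proof
Let $L$ be the tangent plane. Then $\J$ maps $L\cap E_1$ isomorphically onto
$L\cap E_2$, and $E_1\cap E_2=0$.
\QED

Let $\sigma$ be the determinant of $df:TN\to D/E_1$ in local frames. The determinant for
$D/E_2$ differs from it by a nowhere zero factor. Near a singular point, let $\eta_i$ be
a vector field which spans $\ker d(\pi_i\circ f)$ along $\{\sigma=0\}$.

\begin{Prop}\label{krsuy}
{\rm (\cite{KRSUY}, Proposition 1.3)}
Let $\sigma=0$ and $d\sigma\ne0$ at a point. Then $\pi_i\circ f$ has a cuspidal edge
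there if and only if $\eta_i\sigma\ne0$. It has a swallowtail if and only if
$\eta_i\sigma=0$ and $\eta_i\eta_i\sigma\ne0$.
\end{Prop}

Since $\eta_1$ and $\eta_2$ are independent, $f$ is generic at a singular point exactly
when
\begin{equation}\label{G}
d\sigma\ne0,\qquad (\eta_i\sigma,\ \eta_i\eta_i\sigma)\ne(0,0)\quad(i=1,2).
\end{equation}
In particular, genericity on a compact set is an open condition on $f$.

By the Legendrian neighborhood theorem, a Legendrian immersion $f$ extends to a local
diffeomorphism from a neighborhood of the zero section of $J^1(N,\R)$ to $M$ which
preserves the contact forms. Over a compact set, nearby Legendrian immersions are graphs
$j^1h$ up to reparametrization. Such a graph is a solution if and only if
$$
\E(h):=(j^1h)^*\omega=0 .
$$
This is a scalar equation of second order. Let $P$ be the linearization of $\E$ at $0$.
A Legendrian variation $\dot f$ of $f$ is determined by $h=\theta(\dot f)$ up to a
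tangent vector field. If $f$ is a solution, Cartan's formula gives
\begin{equation}\label{P}
Ph=\pm\,d(dh\circ J)+(\mbox{terms of lower order}).
\end{equation}
For $K=c$ the Reeb field annihilates $\omega$ and $d\omega$ vanishes on $D$. In that
case the terms of lower order are just $h$ times a $2$-form.

\begin{Lem}\label{dense}
Let $f$ be a solution on an open set $U$, let $C\subset U$ be compact, and let
$\K\subset C^\infty(U)$ be a linear subspace. Assume:

{\rm (A)} For any $h_1,\dots,h_d\in\K$ there is a smooth family $f_\tau$ of solutions on
$U$, defined for small $\tau\in\R^d$, with $f_0=f$ and
$\theta(\pa f_\tau/\pa\tau_k)|_{\tau=0}=h_k$.

{\rm (B)} For each singular point $o\in C$ and each $i=1,2$ there are $h,h'\in\K$ with
$$
j^1h(o)=0,\quad \eta_1\eta_1h(o)\ne0,\qquad
j^2h'(o)=0,\quad \eta_i\eta_1\eta_1h'(o)\ne0 .
$$
Then, for a suitable family as in {\rm (A)}, $f_\tau$ is generic on $C$ for almost all
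small $\tau$.
\end{Lem}

\Proof
For graphs near $o$, the function $\sigma$ and the fields $\eta_i$ can be chosen to
depend smoothly and pointwise on $j^2h$. So the variation $\dot\sigma$ is a linear
operator of second order in $h$. If $j^1h(o)=0$, then the tangent plane $L$ at $o$ moves
by the Hessian $H:L\to L^*$ of $h$. Hence $\dot\sigma(o)=0$ if and only if $H\eta_1$
lies in $L+E_1$. This space is the symplectic orthogonal of $\eta_1$. Therefore the
principal part of $\dot\sigma$ at $o$ is a non-zero multiple of $\eta_1\eta_1h$.

By (B), the variation of $(\sigma,\eta_i\sigma)$ at $o$ has non-zero first component in
the direction $h$. In the direction $h'$ it has zero first component and non-zero second
component. These variations span $\R^2$. By compactness, finitely many
$h_1,\dots,h_d\in\K$ give spanning variations at all singular points in $C$.

Take the family in (A) and write it in terms of graphs near $C$. Near each singular
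point, the maps $\sigma_\tau$ and $(\sigma_\tau,\eta_{i,\tau}\sigma_\tau)$ are
submersions with respect to $\tau$. By Sard's theorem, zero is a regular value of each
of them, as a map on the surface, for almost all small $\tau$. Thus $d\sigma\ne0$ on the
singular set. Where also $\eta_i\sigma=0$, we have
$d\sigma\wedge d(\eta_i\sigma)\ne0$ and $\eta_i\in\ker d\sigma$, so
$\eta_i\eta_i\sigma\ne0$. Hence (\ref{G}) holds on a fixed neighborhood of $C$.
\QED

\section{Improper affine spheres and elliptic systems.}\label{affine}

We begin with $\Hess=-1$, where the symmetries of the system suffice.

\begin{Prop}\label{hess}
For $\Hess=-1$, any $f\in\Sol(N)$ and any compact $C\subset N$, the hypotheses of Lemma
\ref{dense} hold with $U=N$.
\end{Prop}

\Proof
Set $\alpha=(x+q,\,y-p)$ and $\beta=(x-q,\,y+p)$. Then
$$
d\alpha_1\wedge d\alpha_2=-\omega-d\theta,\qquad
d\beta_1\wedge d\beta_2=-\omega+d\theta .
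$$
For $H\in C^\infty_c(\R^2)$, the contact flow with Hamiltonian $H\circ\alpha$ preserves
$\theta$, fixes $\beta$, and preserves the area in the $\alpha$-plane. So it preserves
$\omega$. Composing such flows, we get (A) for $\K=\{H\circ\alpha\circ f\}$.

The kernel of $d\alpha$ on $D$ is an eigenspace of $\J$. So $\alpha\circ f$ has rank
one. By Lemma \ref{rank}, the images of $\eta_1$ and $\eta_2$ are non-zero and
proportional. Choose an affine function $l$ on $\R^2$ which vanishes at $\alpha(f(o))$
and whose differential does not vanish on these images. Then $H=l^2$ and $H=l^3$,
suitably cut off, give (B).
\QED

Next we treat elliptic systems. The scheme of the proof resembles that of Sukhov and
Tumanov \cite{ST} for pseudo-holomorphic discs. Let $P$ be a real elliptic operator of
second order with smooth coefficients on a non-compact connected surface $N$. We use two
classical facts.

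(E1) $P$ maps $C^\infty(N)$ onto itself, and every solution of $Ph=0$ on an open disc is
a limit, in $C^\infty$ on compact sets, of solutions on $N$. This is the theorem of Lax
\cite{La} and Malgrange \cite{Ma}. Its hypothesis, unique continuation for $P^*$, holds
by \cite{Ar}.

(E2) A homogeneous polynomial annihilated by the principal part of $P$, frozen at a
point, is the leading Taylor term of a local solution at that point (Bers \cite{Be}).

Let $\Omega\subset N$ be a compact domain with smooth boundary. Then the map of Sobolev
spaces
\begin{equation}\label{onto}
P:H^{k+2}(\Omega)\to H^k(\Omega)\quad\mbox{is surjective}.
\end{equation}
Indeed, its range contains that of the Dirichlet problem, so it is closed and of finite
codimension. It is also dense by (E1).

\begin{Prop}\label{ell}
Let $f$ be a solution to an elliptic system on a non-compact $N$, and let
$C\subset\mathrm{int}\,\Omega$ be compact. Then the hypotheses of Lemma \ref{dense} hold
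with $U=\mathrm{int}\,\Omega$.
\end{Prop}

\Proof
By (\ref{P}), $P$ is elliptic. Let $\K$ consist of the restrictions to $U$ of the
solutions of $Ph=0$ on $N$. For $k\ge4$, the map $\E:H^{k+2}(\Omega)\to H^k(\Omega)$ is
smooth near $0$. By (\ref{onto}), its zero set is a manifold near $0$ with tangent space
$\ker P$. This gives the families in (A). They are smooth on $U$, jointly with $\tau$,
by interior elliptic regularity.

Choose a complex coordinate $\zeta$ centered at $o$ such that $\eta_1$ is the real
direction at $o$. Then $\eta_2$ is the imaginary direction. The jets of given order at
$o$ of elements of $\K$ form a linear subspace of a finite-dimensional space, so they
form a closed set. Hence, by (E1) and (E2), $\K$ contains functions with the leading
terms $\mathrm{Re}\,\zeta^2$, $\mathrm{Re}\,\zeta^3$ and $\mathrm{Im}\,\zeta^3$. These
give (B).
\QED

\section{Surfaces of constant negative Gaussian curvature.}\label{pseudo}

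Let $f=(x,\nu)$ be a solution to $K=-1$. In local coordinates $(s,t)$ with
$J\pa_s=\pa_s$ and $J\pa_t=-\pa_t$ we have
\begin{equation}\label{lel}
x_s=\nu\times\nu_s,\qquad x_t=-\nu\times\nu_t .
\end{equation}
Since $f$ is an immersion, $a=|x_s|$ and $b=|x_t|$ are positive. Let $\psi$ be the angle
from $x_s$ to $x_t$ about $\nu$. The compatibility conditions of the equations for the
frame $(x;\,x_s/a,\,\nu\times x_s/a,\,\nu)$ are the classical ones:
\begin{equation}\label{sg}
a_t=0,\qquad b_s=0,\qquad \psi_{st}=ab\sin\psi .
\end{equation}
Conversely, on a simply connected domain, a solution of (\ref{sg}) with $a,b>0$ and a
frame at one point determine a unique solution of (\ref{lel}).

For the given $f$ we normalize $a=b=1$. Then $(s,t)$ is unique up to translations and
changes of sign, and $\nu_{st}=\nu\cos\psi$. Translations of $\R^3$ preserve the system,
so $P$ annihilates the components of $\nu$. With (\ref{P}) this gives, up to a constant
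factor,
$$
Ph=h_{st}-h\cos\psi .
$$
Reversing $s$ or $t$ changes the signs of $\sin\psi$, $\cos\psi$ and $P$ together. The
fields $\pa_s,\pa_t$ are globally defined on a covering of degree at most four. The
linear operators below are constructed on that covering and averaged over its group. We
suppress this in the notation.

In the rest of this section, $N$ is non-compact and $f\in\Sol^0(N)$.

\begin{Lem}\label{escape}
No half of a characteristic is contained in a compact set.
\end{Lem}

\Proof
Otherwise its limit set $\Lambda$ is a non-empty compact union of characteristics, say
of the family $t=\mbox{const}$. The set $\Lambda$ is not open. So there is a segment in
the $t$-direction, of small length $\delta$, which meets $\Lambda$ only at one end. Let
$\ell\subset\Lambda$ be the characteristic through that end. Translating the segment
along $\ell$, we sweep out a strip of width $\delta$ whose interior misses $\Lambda$.
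By compactness, $\ell$ passes infinitely often through some coordinate square of side
less than $\delta$, with the strip on the same side. Two such passages have the same
height, since otherwise one of them would lie in the strip of the other. So $\ell$ is
closed, a contradiction.
\QED

Thus, given a compact set, every point lies in a thin embedded coordinate rectangle
whose left and right sides miss that set. The same holds with the top and bottom sides.

The next lemma takes the place of elliptic unique continuation. Its proof uses the Lax
pair of the sine-Gordon equation and Killing field expansions of the kind used by
Pinkall and Sterling \cite{PS}.

\begin{Lem}\label{uc}
If $h$ is a distribution on $N$ with compact support and $Ph=0$, then $h=0$.
\end{Lem}

\Proof
The wave front set of $h$ is a union of null bicharacteristics of $P$
(\cite{DH}, Theorem 6.1.1). These project onto the characteristics. So $h$ is smooth, by
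Lemma \ref{escape}.

Take a rectangle $I\times[0,T]$ such that $h$ vanishes near its top and bottom. We claim
that $h$ is real analytic in $s$ on it. This proves the lemma: then $h$ is analytic along
every characteristic $t=\mbox{const}$, and each of these leaves the support of $h$.

Let $\bi,\bj,\bk$ be the standard basis of $\R^3$, and let $\mu$ be a complex parameter.
Set
$$
\be=(\cos\psi,\sin\psi,0),\qquad U=\mu^{-1}\bi+\psi_s\bk,\qquad V=-\mu\,\be .
$$
Then $U_t-V_s+U\times V=(\psi_{st}-\sin\psi)\bk=0$. The equation $Ph=0$ is the
linearization of this identity. It is therefore the compatibility condition of
\begin{equation}\label{xi}
\xi_s=U\times\xi+h_s\bk,\qquad \xi_t=V\times\xi-\mu h\,\bk\times\be .
\end{equation}
Let $\xi$ be the solution which vanishes on the bottom side. By the second equation,
$\xi=\sum_{n\ge1}\xi_n\mu^n$ is entire in $\mu$. The first equation reads
\begin{equation}\label{rec}
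h_s=-\xi_1\cdot\bj,\qquad
\pa_s\xi_n=\bi\times\xi_{n+1}+\psi_s\bk\times\xi_n\quad(n\ge1).
\end{equation}

{\it Case 1: $\xi$ is not identically zero on the top side.}
There it solves $X_s=U\times X$. Dividing by a power of $\mu$, we obtain an entire
solution $X=\sum_{n\ge0}X_n\mu^n$ with $X_0\not\equiv0$. Extend it to the rectangle by
$X_t=V\times X$. It remains entire in $\mu$, it solves $X_s=U\times X$ everywhere, and
$X_0$ does not depend on $t$. Comparing coefficients gives
$$
\bi\times X_0=0,\qquad \pa_sX_n=\bi\times X_{n+1}+\psi_s\bk\times X_n\quad(n\ge0).
$$
So $X_0$ is a constant multiple of $\bi$, and we may take $X_0=\bi$. The equation for
$n=0$ then gives $\psi_s=X_1\cdot\bk$. Hence, for fixed $t$, the sequence $(X_n)$ solves
an autonomous ordinary differential equation in the Banach space $\ell^1(\R^3)$, whose
right side is a continuous polynomial of degree two. So $\psi_s$ is analytic in $s$. Now
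(\ref{rec}) is a linear differential equation in $\ell^1(\R^3)$ with analytic
coefficients. Therefore $\xi_1$, and with it $h$, is analytic in $s$.

{\it Case 2: $\xi$ vanishes on the top side.}
Fix $s$ and set $\zeta=\xi-h\bk$. Then
$$
\zeta_t=-\mu\,\be\times\zeta-h_t\bk,\qquad \zeta(0)=\zeta(T)=0 .
$$
Let $\zeta_0,\zeta_\pm$ be the components of $\zeta$ in the unitary eigenbasis
$\be$, $(\bk\times\be\pm i\bk)/\sqrt2$ of the map $\be\times$. Uniformly in $\mu$,
$$
\zeta_\pm'=\pm i\mu\,\zeta_\pm+O(|\zeta|+1),\qquad \zeta_0'=O(|\zeta_+|+|\zeta_-|).
$$
Integrate each equation for $\zeta_\pm$ from the end of $[0,T]$ from which the
exponential factor decays. Then integrate the equation for $\zeta_0$. We get
$\sup|\zeta|\le\mbox{const}\cdot(\sup|\zeta|+1)/|\mathrm{Im}\,\mu|$. So
$\zeta=O(1/|\mathrm{Im}\,\mu|)$ for large $|\mathrm{Im}\,\mu|$. On any horizontal strip
of the $\mu$-plane, $\zeta$ is bounded by Gronwall's inequality. By Liouville's theorem,
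$\zeta\equiv0$. At $\mu=0$ this says $h=0$ on the rectangle.
\QED

Now we can solve the linear equation, along the lines of \cite{DH}, \S6.3. Let
$\Omega\subset N$ be a compact connected domain with smooth boundary.

\begin{Lem}\label{inv}
The operators $\pa_s$ and $\pa_t$ map $C^\infty(\Omega)$ onto itself. The operator $P$
has a right inverse $R$ which is bounded from $C^r(\Omega)$ to $C^{r+1}(\Omega)$ for
every $r\ge1$.
\end{Lem}

\Proof
Cover $\Omega$ by the interiors of finitely many coordinate rectangles whose left and
right sides miss $\Omega$. Let $\rho_j$ be a subordinate partition of unity near
$\Omega$. Set
$$
\Gamma_sg=\sum_j\chi_j(s)\int^s\rho_jg\,ds ,
$$
where the integral starts at the left side of the $j$-th rectangle, and $\chi_j$ cuts off
near the right side, away from $\Omega$. Then $\pa_s\Gamma_sg=g$ near $\Omega$. The
operators $\Gamma_s$, $\pa_s\Gamma_s$ and $[\pa_t,\Gamma_s]$ are bounded on each $C^r$.
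Define $\Gamma_t$ in the same way. This proves the first assertion.

Let $\Gamma$ be $\Gamma_s\Gamma_t$, preceded by an extension operator for $\Omega$ which
is bounded on every $C^r$. Then $\pa_s\pa_t\Gamma=1$ on $\Omega$. The bounds above show
that $\Gamma$ maps $C^r(\Omega)$ boundedly to $C^{r+1}(\Omega)$. Thus $P\Gamma=1-Z$,
where $Z=(\cos\psi)\,\Gamma$ gains one derivative. So $1-Z$ is a Fredholm operator on
$C^1(\Omega)$.

A functional on $C^1(\Omega)$ which annihilates $PC^\infty(\Omega)$ is a distribution
$h$ supported in $\Omega$ with $Ph=0$, because $P$ is formally self-adjoint. By Lemma
\ref{uc}, $PC^\infty(\Omega)$ is dense in $C^1(\Omega)$. Hence there are bounded
operators $R_0,R_1$ on $C^1(\Omega)$ with $(1-Z)R_0+PR_1=1$, such that the range of
$R_1$ is a finite-dimensional subspace of $C^\infty(\Omega)$. The identity
$R_0=1+ZR_0-PR_1$ shows inductively that $R_0$ is bounded on every $C^r(\Omega)$. We set
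$R=\Gamma R_0+R_1$.
\QED

\begin{Prop}\label{hyp}
Let $C\subset\mathrm{int}\,\Omega$ be compact. Then the hypotheses of Lemma \ref{dense}
hold with $U=\mathrm{int}\,\Omega$, and the solutions in {\rm (A)} can be chosen to have
the same characteristics as $f$.
\end{Prop}

\Proof
Let $\K=\{h\in C^\infty(\Omega)\mid Ph=0\}$.

We first check (B). Take a rectangle around $o$, with $s(o)=0$, whose top and bottom miss
$\Omega$. Let $k$ be $2$ or $3$, and let $\varphi\in C_c^\infty(\R)$ equal $s^k$ near
$0$. For large $n$, the function $A_n=n^{-k}\varphi(ns)$ on the rectangle extends by zero
to a smooth function on $\Omega$. Moreover $PA_n=-A_n\cos\psi$ tends to $0$ in $C^{k-1}$.
So $A_n-RPA_n$ lies in $\K$, and its $k$-jet at $o$ tends to that of $s^k$. Since the
$k$-jets of $\K$ form a closed subspace, the $k$-jet of $s^k$ is attained. By Lemma
\ref{rank} the $\eta_i$ are not characteristic, so $ds(\eta_i)\ne0$. This gives (B).

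For (A), let $h_1,\dots,h_d\in\K$. We add variations which control the periods. The group
$\pi_1(\Omega)$ is free, say on $\gamma_1,\dots,\gamma_r$. Let
$\varrho:\pi_1(\Omega)\to\mathfrak{se}(3)$ be a homomorphism into the additive group of
infinitesimal motions. On the universal covering $\tilde\Omega$, choose a smooth
$Y:\tilde\Omega\to\mathfrak{se}(3)$ with $Y\circ\gamma=Y+\varrho(\gamma)$, and set
$h_0=\theta(Y\cdot f)$. Infinitesimal motions give solutions of $Ph=0$. So $Ph_0$ is
single-valued, and $h=h_0-RPh_0$ satisfies $Ph=0$.

Using a partition of unity on $\Omega$, choose a Legendrian variation $\dot f$ on
$\tilde\Omega$ with
$$
\theta(\dot f)=h,\qquad \dot f\circ\gamma=\dot f+\varrho(\gamma)\cdot f .
$$
The induced variation $\dot J$ is single-valued and anticommutes with $J$. Adding
$df(W^s\pa_s+W^t\pa_t)$ to $\dot f$ changes the two components of $\dot J$ by
$\pm2\,\pa_tW^s$ and $\pm2\,\pa_sW^t$. By Lemma \ref{inv} we can arrange that
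$\dot J=0$. Then $\dot f$ solves the linearization of (\ref{lel}). It yields
single-valued functions $\dot a,\dot b,\dot\psi$ which solve the linearization of
(\ref{sg}):
$$
\dot a_t=0,\qquad \dot b_s=0,\qquad P\dot\psi=(\dot a+\dot b)\sin\psi .
$$
We do this for $6r$ homomorphisms $\varrho$ forming a basis, and also for
$h_1,\dots,h_d$, with $\varrho=0$. We obtain $\dot f_k$ and
$(\dot a_k,\dot b_k,\dot\psi_k)$ for $1\le k\le d+6r$, the first $d$ of which belong to
the $h_k$.

For small $\tau\in\R^{d+6r}$ and $g\in C^1(\Omega)$, set
$$
a=1+\sum\tau_k\dot a_k,\qquad b=1+\sum\tau_k\dot b_k,\qquad
u=\sum\tau_k\dot\psi_k+Rg .
$$
Then $(a,b,\psi+u)$ solves (\ref{sg}) if and only if
$$
g=ab\sin(\psi+u)-(a+b-1)\sin\psi-u\cos\psi .
$$
The right side vanishes to second order at $(\tau,g)=(0,0)$. The implicit function
theorem gives a solution $g(\tau)=O(|\tau|^2)$. Since $R$ gains a derivative, the
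equation shows that $g(\tau)$ is smooth in $\tau$ with values in every $C^l(\Omega)$.

Integrate the frame equations on $\tilde\Omega$, choosing the initial frame so that its
$\tau_k$-derivative at $0$ is the one given by $\dot f_k$. We get solutions $f_\tau$ with
$\pa f_\tau/\pa\tau_k|_{\tau=0}=\dot f_k$. Their monodromies along
$\gamma_1,\dots,\gamma_r$ define a smooth map $\tau\mapsto SE(3)^r$. By construction its
differential at $0$ is surjective, and its kernel is spanned by the first $d$ axes. So
the set where the monodromy is trivial is a $d$-dimensional manifold tangent to these
axes. On this manifold $f_\tau$ descends to $\Omega$, which proves (A).
\QED

\section{Extension of solutions to open surfaces.}\label{global}

A compact connected domain $S\subset N$ with smooth boundary is called a {\it Runge
domain} if no component of $N\setminus S$ is relatively compact. A non-compact $N$ is
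exhausted by Runge domains. We extend solutions one handle at a time, as is usual in Oka
theory. For the approximation of pseudo-holomorphic maps along arcs, compare \cite{Ch}.

\begin{Lem}\label{runge}
Let $N$ be non-compact, and let $f$ be a solution near a Runge domain $S$.

{\rm (a)} If the system is elliptic and $N$ is orientable, then $f|_S$ is a $C^\infty$
limit of restrictions of elements of $\Sol(N)$.

{\rm (b)} If $f$ solves $K=-1$ and has no closed characteristic, then $f|_S$ is the
restriction of an element of $\Sol^0(N)$.
\end{Lem}

\Proof
Since $S$ is Runge, there is an exhaustion $S=S_0\subset S_1\subset\cdots$ of $N$ in
which each step adds a collar and at most one $1$-handle. Let $\gamma$ be the core arc
of the handle attached to $S_j$, or $\gamma=\emptyset$ if there is none. A neighborhood
of $S_{j+1}$ can be embedded into any neighborhood of $S_j\cup\gamma$ by a map which is
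the identity on $S_j$. So it suffices to pass from a solution $f$ near $S_j$ to a
solution near $S_j\cup\gamma$. In (b) we do this without changing $f$ on $S_j$. In (a)
we do it with an arbitrarily small error in $C^l(S_j)$, for any given $l$. If these
errors decrease fast enough, the solutions converge to an immersion which is a solution
on $N$.

We choose $\gamma$ non-characteristic at its ends, and such that $J\gamma'$ points to the
same side of $\gamma$ at both ends. In (a) this is automatic, since $N$ is orientable
and $S_j$ is connected. In (b), the outward half-plane at an end contains a
characteristic direction. Turning $\gamma'$ across that direction switches the side of
$J\gamma'$.

Next choose a curve $g:\gamma\to M$ tangent to $D$, equal to $f$ near the ends, such that
$g'$ and $\J g'$ are everywhere independent. It exists by Chow's theorem and general
position, because the excluded vectors have codimension at least two in $D$. The planes
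spanned by $g'$ and $\J g'$ are Lagrangian and $\J$-invariant. By the choice of $\gamma$,
there is a Legendrian immersion $\hat f$ of a neighborhood of $S_j\cup\gamma$ which
equals $f$ near $S_j$, equals $g$ on $\gamma$, and has these tangent planes along
$\gamma$. Let $\E(h)=0$ be the equation for graphs over $\hat f$. The Cauchy problem with
zero data on $\gamma$ is non-characteristic.

In (b) the equation is strictly hyperbolic. So the Cauchy problem has a unique smooth
solution near $\gamma$ (\cite{CH}, Chapter V), which vanishes near the ends. This extends
$f$. Restrict the extension to a thin neighborhood of $S_j\cup\gamma$. A characteristic
through a point of the band, outside a fixed collar of $S_j$, crosses the band and leaves
this neighborhood. So no closed characteristic appears.

In (a) the Cauchy problem has a unique formal solution along $\gamma$, which vanishes
near the ends. Realize it by a smooth function which is zero near $S_j$, and replace
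$\hat f$ by its graph. Then $e=\E(0)$ vanishes near $S_j$, and to infinite order along
$\gamma$. The linearization of $\E$ at $0$ is elliptic near a compact domain $\Omega$
containing $S_j\cup\gamma$ in its interior. Let $\chi_\delta$ be standard cut-off
functions, equal to $1$ near $\gamma$ and supported in its $\delta$-neighborhood. Then
$\chi_\delta e\to0$ in $C^\infty$ as $\delta\to0$. By (\ref{onto}) and the implicit
function theorem, there are $h_\delta\to0$ in $H^{k+2}(\Omega)$, for $k$ as large as we
like, with
$$
\E(h_\delta)=e-\chi_\delta e .
$$
The right side vanishes near $S_j\cup\gamma$. There $h_\delta$ is smooth, and its graph
is the required solution.
\QED

\noindent{\it Proof of Theorem \ref{main}}\,:\
The space $\Sol(N)$ is a $G_\delta$ subset of the completely metrizable space
$C^\infty(N,M)$. So is $\Sol^0(N)$ for non-compact $N$. Indeed, by Lemma \ref{escape}, it
is defined by the condition that all characteristics leave each set of a compact
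exhaustion, and for each such set this condition is open. Thus both are Baire spaces. By
(\ref{G}), the solutions generic on a compact set $C$ form an open subset. It remains to
prove that this subset is dense.

For $\Hess=-1$ this follows from Proposition \ref{hess} and Lemma \ref{dense}. For
$\Hess=1$ on a closed surface there is no solution. Indeed, $\J$ is then a constant
complex structure on the $xypq$-space, and a solution would project to a non-constant
holomorphic map into that space.

In the remaining cases $N$ is non-compact. In the elliptic cases it is oriented by $J$
as soon as it carries a solution. Let $f$ be given, and let $S\supset C$ be an
arbitrarily large Runge domain. By Lemma \ref{dense}, together with Proposition \ref{ell}
or \ref{hyp}, we can approximate $f$ near $S$ by a solution which is generic on $S$. For
$K=-1$ this solution has no closed characteristic. By Lemma \ref{runge}, it can in turn
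be approximated on $S$ by elements of $\Sol(N)$, respectively of $\Sol^0(N)$. These are
generic on $C$, by openness.
\QED

To obtain Corollary \ref{exist}, apply Lemma \ref{runge} to a solution near a closed
disc. It shows that the spaces in (2) and (3) are non-empty under the stated hypotheses.

\section{A rigid torus of constant positive Gaussian curvature.}\label{wente}

We first recall the Wente tori, in the separated form due to Abresch \cite{A} and Walter
\cite{Wa}. Let $m,b>0$ and $\beta=-1-b$. Let $F(u)$ and $G(v)$ be the oscillating
solutions of
$$
F'^2=m(1-F^4)+\beta F^2,\qquad G'^2=m(1-G^4)+bG^2,\qquad F(0)=G(0)=0 .
$$
They are shifted and rescaled Jacobi functions $\mathrm{cn}$. Let $L_F,L_G$ be their
least periods. We have $|FG|<1$, because $\beta+b<0$. Set $A=F'/F$ and $B=G'/G$. Then
\begin{equation}\label{B}
\begin{array}{c}
B^2=b+m(G^{-2}-G^2),\qquad B'=-m(G^2+G^{-2}),\\[2pt]
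B'^2=(B^2-b)^2+4m^2,\qquad B''=2B(B^2-b),
\end{array}
\end{equation}
and the same relations hold for $A,F,\beta$.

We write $\av{\cdot}$ for the mean over a period, taken along the line $\R+i\varepsilon$
with $\varepsilon>0$ small. From $\av{B'}=0$ and $\av{(B'/B)'}=0$ we get
$$
\av{G^{-2}}=-\av{G^2},\qquad
\av{B^2}=b-2m\av{G^2}=(b^2+4m^2)\av{B^{-2}},
$$
and likewise for $A$. For $m=1$, the number $b-2\av{G^2}$ is negative at $b=0$. It is
positive for large $b$, where the modulus of $\mathrm{cn}$ tends to $1$. Let $b_1$ be a
zero of it, and take $b=b_1m$ from now on. By scaling,
\begin{equation}\label{means}
\av{B^2}=\av{B^{-2}}=0,\qquad \av{A^2}<-1,\qquad \av{A^{-2}}\ne0 .
\end{equation}

By (\ref{B}), the function $\phi=\log(FG)$ satisfies
\begin{equation}\label{phi}
\Delta\phi=(1+|\nabla\phi|^2)\coth\phi .
\end{equation}
Equivalently, $w=2\,\mathrm{artanh}(FG)$ satisfies $\Delta w+\sinh w\cosh w=0$. This is
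the compatibility condition of the following equations for a point $x$ and an orthonormal
frame $(e_1,e_2,\nu)$:
$$
dx=\sinh w\,e_1du+\cosh w\,e_2dv,\qquad d\nu=\cosh w\,e_1du+\sinh w\,e_2dv,
$$
$$
de_1\cdot e_2=-w_v\,du+w_u\,dv .
$$
So $f=(x,\nu)$ is a solution to $K=1$ on $\R^2$. The front $x$ is constant on the line
$v=0$.

\begin{Lem}\label{close}
There are arbitrarily large $m$ for which $f$ descends to a torus
$T^2=\R^2/(nL_F\Z\times L_G\Z)$, for some integer $n\ge1$.
\end{Lem}

\Proof
Translations by $L_F$ and $L_G$ act on $f$ by Euclidean motions. On $u=0$ the normal
$\nu$ is constant, and $x$ is a plane curve of unit speed with curvature
$\kappa=\pm2\sqrt m\,G$. Since $\av{G}=0$, the frame returns after one period. From
$\kappa''=b\kappa-\kappa^3/2$ we see that $(\kappa^2/2-b)x_v+\kappa'x_v^\perp$ is a
constant non-zero vector. The components of $x_v$ along and across this vector are
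proportional to $2mG^2-b$ and $\kappa'$. Both have mean zero, by (\ref{means}). So the
curve closes up, and the motion belonging to $L_G$ is trivial.

The motion belonging to $L_F$ is a rotation about the point $x(\cdot,0)$. On $v=0$, the
angular velocity of the frame is the sum of a unit vector and $\pm2\sqrt m\,F\nu$. Since
$\av F=0$, the angle of this rotation is at most $L_F$. The angle is continuous in $m$,
and $L_F\to0$ as $m\to\infty$. So it is a rational multiple of $\pi$ for arbitrarily
large $m$.
\QED

The parallel surface $X=x+\nu$ is a conformal immersion with metric
$e^{2w}(du^2+dv^2)$ and mean curvature $1/2$. It is a Wente torus, and its Jacobi
operator is $e^{-2w}(\Delta+\cosh2w)$. We compute the kernel of this operator by reducing
it to two Lam\'e operators. Let
$$
H_A=-\pa_u^2+2A^2,\qquad H_B=-\pa_v^2+2B^2
$$
act on functions on $\R+i\varepsilon$, of periods $nL_F$ and $L_G$ respectively. On this
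line the potentials are smooth and complex-valued. We use three standard facts on Hill's
operator with such a potential of period $L$ (see \cite{N}, Chapter II). The algebraic
multiplicity of a periodic eigenvalue is its order as a zero of the discriminant minus
$2$. For large $k$ there are exactly $2k+1$ eigenvalues with
$|\lambda|<(2\pi(k+\frac12)/L)^2$, counted with multiplicity. The spectral projections
separate functions.

\begin{Lem}\label{lame}
{\rm (1)} The eigenvalues of $H_B$ are $2b$, the simple eigenvalues $b\pm2im$, and real
numbers greater than $2b$. For large $m$ the latter are greater than $2b+1$.

{\rm (2)} $H_A$ has no real eigenvalue less than $2\beta$. The numbers $\beta\pm2im$ are
simple eigenvalues. Every root function for $2\beta+1$ is an eigenfunction.
\end{Lem}

\Proof
By (\ref{B}), we have $H_BB=2bB$ and $H_B(G\pm i/G)=(b\mp2im)(G\pm i/G)$. For general
$\lambda$, set
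$$
\Phi=B^2+\lambda-2b,\qquad Q=(\lambda-2b)\big((\lambda-b)^2+4m^2\big).
$$
Substitution shows that $\sqrt\Phi\exp(\pm i\int\sqrt Q/\Phi)$ solve $H_By=\lambda y$.
Their product is $\Phi$ and their Wronskian is $\pm2i\sqrt Q$. Write their multipliers
over $L_G$ as $e^{\pm i\Theta}$. The usual formula for the derivative of the Floquet
exponent gives
\begin{equation}\label{theta}
\frac{d\Theta}{d\lambda}=\frac{L_G\,(\lambda-2b+\av{B^2})}{2\sqrt Q}.
\end{equation}
At the roots of $Q$ we have $\Theta\in2\pi\Z$. The same statements hold for
$A,F,\beta,L_F$.

(1) Since $\av{B^2}=0$, formula (\ref{theta}) shows that $\cos\Theta-1$ has a triple zero
at $2b$ and simple zeros at $b\pm2im$. It also shows that $\Theta$ increases for
$\lambda=2b+\zeta^2$, $\zeta>0$. For these $\lambda$ the solutions are meromorphic near
the real axis. The function $\sqrt\Phi$ has two simple poles in a period and is
$L_G$-periodic. So we may compute $\Theta$ on the real axis, where $B$ runs twice from
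$+\infty$ to $-\infty$. This gives
$$
\Theta=2\int_{-\infty}^{\infty}\frac{\zeta}{B^2+\zeta^2}\cdot
\frac{\sqrt{(\zeta^2+b)^2+4m^2}}{\sqrt{(B^2-b)^2+4m^2}}\,dB .
$$
Hence $\Theta\to2\pi$ as $\zeta\to0$. As $\zeta\to\infty$, the identity
$\zeta^2/(B^2+\zeta^2)=1-B^2/(B^2+\zeta^2)$ gives $\Theta=L_G\zeta-2\pi+o(1)$.
Thus the disc $|\lambda|<(2\pi(k+\frac12)/L_G)^2$ contains $k-2$ double real eigenvalues
greater than $2b$, at $\Theta=4\pi,\dots,2\pi(k-1)$. We have now found
$2(k-2)+3+2=2k+1$ eigenvalues, so there are no others. Finally, all eigenvalues are
proportional to $m$, by scaling.

(2) Here $\lambda$ is an eigenvalue when $\cos n\Theta=1$. The numerator
$\lambda-2\beta+\av{A^2}$ in (\ref{theta}) is negative for $\lambda\le2\beta+1$, by
(\ref{means}). It is non-real at $\beta\pm2im$. For $\lambda<2\beta$ the root $\sqrt Q$
is imaginary, so $\mathrm{Im}\,\Theta\ne0$. At $\beta\pm2im$, the function
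$\cos n\Theta-1$ has a simple zero. At $2\beta+1$ we have $Q\ne0$ and
$d\Theta/d\lambda\ne0$. If this point is an eigenvalue, its algebraic multiplicity is
therefore two, and the two Floquet solutions are independent eigenfunctions.
\QED

\begin{Prop}\label{null}
For large $m$ as in Lemma \ref{close}, the kernel of $\Delta+\cosh2w$ on $T^2$ has
dimension at most $6$.
\end{Prop}

\Proof
Differentiate (\ref{phi}) with respect to $u$ and $v$, and use (\ref{phi}) once more. The
terms containing $\phi_u\phi_v$ cancel. One finds that, for every solution $\phi$, the
function $\varsigma=\phi_{uv}/\sinh\phi$ satisfies
$\Delta\varsigma=(1+2|\nabla\phi|^2)\varsigma$. This computation is algebraic, so it
also applies to first order variations of $\phi$.

Let $h$ lie in the complexified kernel. It is real analytic, so we may consider it on the
shifted torus $\mathrm{Im}\,u=\mathrm{Im}\,v=\varepsilon$. The function $y=h/\sinh w$
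solves the linearization of (\ref{phi}). Our solution has $\phi_{uv}=0$ and
$|\nabla\phi|^2=A^2+B^2$. Hence $\Sigma h:=y_{uv}/\sinh\phi$ is a solution of
\begin{equation}\label{sep}
(H_A+H_B+1)\varsigma=0 .
\end{equation}
We show that the image of $\Sigma$ has dimension at most $4$, and that its kernel has
dimension at most $2$.

{\it The image.}
Apply to a solution of (\ref{sep}) the spectral projection of $H_B$ for an eigenvalue
$\lambda$. The result lies in the tensor product of the root space of $H_A$ for
$-1-\lambda$ and the root space of $H_B$ for $\lambda$. By Lemma \ref{lame}, it vanishes
for $\lambda>2b+1$. For $\lambda=2b$, the operator $H_A$ is scalar on its root space, so
the result lies in a product of two eigenspaces, of dimension at most $4$. For
$\lambda=b\mp2im$ it is a multiple of
$$
\varsigma_\pm=(F\mp i/F)(G\pm i/G).
$$
So the solutions of (\ref{sep}) form a space of dimension at most $6$, which contains
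$\varsigma_\pm$.

If $\varsigma$ lies in the image of $\Sigma$, then $\varsigma\sinh\phi=y_{uv}$ has mean
zero in $u$ and in $v$ separately. We have $2\sinh\phi=FG-1/(FG)$. The means of
$2\varsigma_\pm\sinh\phi$ in $v$ and in $u$ are, respectively,
$$
(\av{G^2}\pm i)(F^2+F^{-2}),\qquad (\av{F^2}\mp i)(G^2+G^{-2}).
$$
The determinant of the four constant factors is $2i(\av{F^2}+\av{G^2})\ne0$. So the image
meets the span of $\varsigma_\pm$ only in $0$, and has dimension at most $4$.

{\it The kernel.}
If $\Sigma h=0$, then $y=y_1(u)+y_2(v)$ with $y_1,y_2$ periodic. Set
$\mathsf a=A^2(y_1/A)'$ and $\mathsf b=B^2(y_2/B)'$. The functions $A=\phi_u$ and
$B=\phi_v$ also solve the linearization of (\ref{phi}). So the equation for $y$ becomes
$$
\mathsf a'/A+\mathsf b'/B=2(\mathsf a+\mathsf b)\coth\phi .
$$
In the local variables $U=F^2$ and $V=G^2$ it reads
$$
(UV-1)(U\mathsf a_U+V\mathsf b_V)=(UV+1)(\mathsf a+\mathsf b).
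$$
Differentiating twice in $U$ and taking the part independent of $V$, we get
$(U\mathsf a)_{UUU}=0$. In the same way $(V\mathsf b)_{VVV}=0$. Substituting back and
using (\ref{B}), we find constants $k_0,k_1,k_2$ with
$$
\mathsf a=k_1A'+k_2(A^2-\beta)+k_0,\qquad
\mathsf b=-k_1B'+k_2(B^2-b)-k_0 .
$$
Replacing $(y_1,y_2)$ by $(y_1+k_1,y_2-k_1)$, we may assume $k_1=0$. Now
$\av{\mathsf b/B^2}=0$ and (\ref{means}) give $k_2=0$. Then $\av{\mathsf a/A^2}=0$ gives
$k_0=0$. Thus $y$ is a linear combination of $A$ and $B$.
\QED

\noindent{\it Proof of Theorem \ref{torus}}\,:\
Take $f$ as in Proposition \ref{null}. A Killing field of $\R^3$ everywhere tangent to
$X$ induces a flow which preserves both fundamental forms. This flow consists of
translations of $(u,v)$ which preserve $w$. Since $w_u$ and $w_v$ are linearly
independent, the field is zero. So the normal components of Killing fields form a space
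of dimension $6$. By Proposition \ref{null}, this is the whole kernel of the Jacobi
operator.

Let $f'=(x',\nu')$ be a solution near $f$. Then $X'=x'+\nu'$ is an immersion near $X$
with unit normal $\nu'$. The equation $f'^*\omega=0$ says that its mean curvature is
$1/2$. By the implicit function theorem, after a Euclidean motion and a
reparametrization, $X'$ is the normal graph over $X$ of a small function $h$ orthogonal
to that kernel. The Jacobi operator is invertible on the orthogonal complement of its
kernel. So the mean curvature equation gives
$\|h\|_{C^{2,\alpha}}\le\mbox{const}\cdot\|h\|^2_{C^{2,\alpha}}$, and hence $h=0$.
Therefore $f'$ agrees with $f$ up to a motion and a reparametrization, and its front
collapses a closed curve. Immersions, cuspidal edges and swallowtails are locally
finite-to-one. So $f'$ is not generic at any point of that curve.
\QED

\end{document}
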